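\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definit}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Soap bubbles and level sets]{A short proof of optimal stability for Alexandrov's Soap Bubble Theorem via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves da Silva and Poggesi estimated the uniform distance of a $C^{k,\al}$ domain of $\RR^N$ from a ball by the $L^r$ deviation of its mean curvature from a constant. Their bound is linear, linear up to a logarithm, or of H\"older type, according as $r$ is above, at, or below $\frac{N-1}{2}$.

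We give a short proof of this theorem, in which the three profiles are the three behaviours of one elementary integral. The argument works with the level sets of the radial function. It needs no torsion function, no Calder\'on--Zygmund estimate and no fractional interpolation inequality.

The same proof covers all $r\in[1,\infty]$ and, for $N\ge4$, yields the sharp power of the logarithm in the critical case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art and motivation}
Let $\Om\subset\RR^N$ be a bounded domain, that is, a bounded connected open set. Let $\Ga$ be its boundary and $H$ the mean curvature of $\Ga$, normalized to be $1$ for the unit ball. Alexandrov's Soap Bubble Theorem \cite{Al} says that $\Om$ is a ball if $H$ is constant. The corresponding stability problem is to bound $\rho_e(z)-\rho_i(z)$, for a suitable point $z$, by a norm of $H-H_0$, where
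\[
\rho_e(z):=\max_{x\in\Ga}|x-z|,\qquad \rho_i(z):=\min_{x\in\Ga}|x-z|,\qquad H_0:=\frac{|\Ga|}{N|\Om|}.
\]

Some a priori control is needed, since a domain with almost constant mean curvature may resemble a union of several balls \cite{CM,JN,Po}. Under a uniform sphere condition, Ciraolo and Vezzoni \cite{CV} proved a linear bound for the uniform deviation, and Magnanini and Poggesi \cite{MP1,MP2} treated integral deviations. For nearly spherical sets, linear estimates were proved by Krummel and Maggi \cite{KM} and by Figalli and Zhang \cite{FZ}. Recent results for integral distances, under small excess and in the anisotropic setting, are in \cite{FZ2} and \cite{GP2}.

Gon\c{c}alves da Silva and Poggesi \cite[Theorem 1.5]{GP} obtained the stability profile for uniformly $C^{k,\al}$ domains and $L^r$ deviations, with $r>1$ and $r\ge\frac{2N-2}{N+1}$. Their proof, the only one we know of, has three stages.
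First, $\Om$ is shown to be nearly spherical. This uses an integral identity for the torsion function, boundary Schauder and Hopf--Oleinik estimates, a weighted trace inequality and a smooth approximation of $\Om$.
Next, the radial function is bounded in $W^{2,r}$ by \cite[Theorem 1.6]{FZ}, which combines a spectral gap argument with Calder\'on--Zygmund theory.
Finally, the three ranges of $r$ are treated separately, by means of Sobolev embeddings, a fractional Gagliardo--Nirenberg inequality and a logarithmic estimate from \cite{MP2}.

Our purpose is to show that second derivatives need not be estimated at all, and that one argument gives the whole profile.

\subsection{Main results: stability for all $L^r$ deviations}

\begin{thm}\label{thm:main}
Let $N\ge2$ and $k\ge1$ be integers, $0<\al\le1$ and $1\le r\le\infty$. Let $\Om\subset\RR^N$ be a bounded domain whose boundary $\Ga$ is of class $C^{k,\al}$ and has distributional mean curvature $H\in L^r(\Ga)$. Set
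\[
\de:=\|H-H_0\|_{L^r(\Ga)}\qquad\text{and, for } r<\tfrac{N-1}{2},\qquad \tau:=\frac{k+\al}{k+\al+\frac{N-1-2r}{r}}.
\]
Then, for some $z\in\Om$,
\begin{equation}\label{eq:main}
\rho_e(z)-\rho_i(z)\le C
\begin{cases}
\de & \text{if } r>\frac{N-1}{2},\\[2pt]
\de\,\max\left\{\frac{1}{k+\al}\log\frac1\de,\,1\right\} & \text{if } r=\frac{N-1}{2},\\[2pt]
\de^{\tau} & \text{if } r<\frac{N-1}{2},
\end{cases}
\end{equation}
where the right-hand side is read as $0$ if $\de=0$. The constant $C$ depends only on $N$, $k$, $\al$, $r$, the diameter of $\Om$ and the $C^{k,\al}$ regularity of $\Ga$.
\end{thm}

The hypothesis on $H$ holds if $k\ge2$, or if $k=1$ and $\Ga$ is of class $W^{2,r}$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.5]{GP}, and it removes the restrictions on $r$ made there. Changing one line of the proof lowers the power of the logarithm.

\begin{thm}[The case $r=\frac{N-1}{2}$]\label{thm:log}
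If $N\ge4$ and $r=\frac{N-1}{2}$, then Theorem \ref{thm:main} holds with \eqref{eq:main} replaced by
\[
\rho_e(z)-\rho_i(z)\le C\,\de\,\max\left\{\tfrac{1}{k+\al}\log\tfrac1\de,\,1\right\}^{\frac{N-3}{N-1}}.
\]
\end{thm}

The idea is as follows. For small $\de$ we write $\Ga=\{e^{u(x)}x:|x|=1\}$, set $m=\max|u|$, and follow the measure of $\{|u|>t\}$ as $t$ goes from $m/4$ to $m/2$. If $m$ is much larger than $\de$, this measure is small at $t=m/4$, and the mean curvature equation forces it to decrease quickly. The regularity of $\Ga$ bounds it from below at $t=m/2$. Comparing the two facts gives \eqref{eq:main}.

\begin{rem}
\begin{enumerate}[(i)]
\item The individual tools are known. A reduction to nearly spherical sets is made in \cite{GP,FZ}, and obtaining it by compactness is standard (compare the introduction of \cite{CV}). The use of the spectral gap goes back to Fuglede \cite{Fu}; our version, with the logarithmic radial function, follows \cite{FZ} (see also \cite{KM}). The differential inequality for level sets is the method of Maz'ya \cite{Ma} and Talenti \cite{Ta}. Exponential test functions are a usual device against quadratic gradient terms \cite{BMP}, and our use of Taylor's formula is the usual proof of the Landau--Kolmogorov inequality. What we add is the observation that the level set method, stopped at half the maximum, replaces both the $W^{2,r}$ estimate and the interpolation inequalities of \cite{GP}.
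\item Unlike \cite{GP}, we take Alexandrov's qualitative theorem as an input. It enters only in Lemma \ref{lem:near}, whose threshold $\ve$ is obtained by compactness and so is not explicit. All the other steps are effective.
\end{enumerate}
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and states the three classical facts that we use. The theorems are proved in Section \ref{sec:proof}. Section \ref{sec:opt}, on which the proofs do not depend, contains examples showing sharpness.

\section{Preliminaries}\label{sec:prelim}

We write $n:=N-1$ and $s:=k+\al>1$, and $B_\ell$ is the ball of radius $\ell$ about the origin of $\RR^n$.

\begin{definit}\label{def:reg}
The boundary $\Ga$ is of class $C^{k,\al}$, with constants $\ell,M>0$, if every $p\in\Ga$ is the origin of orthonormal coordinates $(y,y_N)$ such that, inside the cylinder $B_\ell\times(-\ell,\ell)$, the set $\Om$ coincides with $\{y_N<g(y)\}$, where
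\[
g(0)=0,\qquad |\na g|\le\tfrac12,\qquad \|g\|_{C^{k,\al}(B_\ell)}\le M .
\]
\end{definit}

Up to a change of constants, this is \cite[Definition 2.1]{GP}. By the \emph{data} we mean $N,k,\al,r,\ell,M$ and an upper bound for the diameter of $\Om$. The letters $c,C$ denote positive constants that depend only on the data. Each cylinder contains a definite amount of volume and of area, and boundedly many cylinders cover $\Ga$. Hence
\begin{equation}\label{eq:bounds}
c\le|\Om|,\ |\Ga|,\ H_0\le C .
\end{equation}
With $\nu$ the outer unit normal, the distributional mean curvature is defined by the first variation formula
\begin{equation}\label{eq:H}
\int_\Ga \dv_\Ga X=n\int_\Ga H\,X\cdot\nu\qquad\text{for all } X\in C^1_c(\RR^N;\RR^N).
\end{equation}

Integrals with no domain indicated are taken over the unit sphere $\Sn$, with respect to the uniform probability measure $\si$. Suppose that
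\begin{equation}\label{eq:graph}
\Om=\{tx:\ x\in\Sn,\ 0\le t<e^{u(x)}\}\qquad\text{with } u\in C^1(\Sn).
\end{equation}
Set $W:=\sqrt{1+|\na u|^2}$, and regard $H$ as a function of $x\in\Sn$. The area element of $\Ga$ is $e^{nu}W$ times that of $\Sn$, and $x\cdot\nu=1/W$. Choose $X(tx)=\phi(x)\,tx$ near $\Ga$ in \eqref{eq:H}. The left-hand side is then the derivative of the area when $u$ is varied in the direction $\phi$, and we get
\begin{equation}\label{eq:weak}
\int e^{nu}\,\frac{\na u\cdot\na\phi}{W}=n\int e^{nu}\,(He^u-W)\,\phi .
\end{equation}
This holds for $\phi\in C^1(\Sn)$ and, by approximation, for Lipschitz $\phi$.

We shall use the following classical facts.

\medskip\noindent
\textbf{(A) Alexandrov's theorem} \cite{Al}. \emph{A closed, connected, embedded $C^{1,\al}$ hypersurface with a continuous unit normal $\nu$ that satisfies \eqref{eq:H} with $H\equiv1$ is a unit sphere, and $\nu$ is its outer normal.}

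The theorem is usually stated for smooth hypersurfaces, but smoothness is automatic. Indeed, a local graph function $g$ is a weak solution of $-\dv\big(\na g/\sqrt{1+|\na g|^2}\big)=n$. Its difference quotients solve linear, uniformly elliptic equations with uniformly H\"older coefficients, so $g$ is smooth by the interior Schauder estimates \cite[Theorems 8.32 and 6.17]{GT}.

\medskip\noindent
\textbf{(B) The spectral gap.} The three lowest eigenvalues of $-\Delta$ on $\Sn$ are $0$, $n$ and $2N$, and the first two belong to the constant and the linear functions. Therefore, \emph{for $v\in C^1(\Sn)$,}
\[
2N\int v^2\le\int|\na v|^2+C(N)\left(\Big|\int v\,\Big|+\Big|\int v\,x\,\Big|\right)^2 .
\]

\medskip\noindent
\textbf{(C) The Sobolev inequality.} \emph{If $v\ge0$ is Lipschitz on $\Sn$ and $\si(\{v>0\})\le\frac12$, then}
\[
h\,\si(\{v\ge h\})^{1-\frac1n}\le C(N)\int|\na v|\qquad\text{\emph{for} } 0<h\le\max v .
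\]
For $n\ge2$ this follows from the Sobolev--Poincar\'e inequality in $W^{1,1}(\Sn)$ (see \cite{He}) and Chebyshev's inequality. For $n=1$ it is the fundamental theorem of calculus.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:log}}\label{sec:proof}

By \eqref{eq:bounds}, dilating $\Om$ by the factor $H_0$ changes $\ell$, $M$, the diameter, $\de$ and $\rho_e-\rho_i$ only by factors between $c$ and $C$. So we assume throughout this section that
\begin{equation}\label{eq:norm}
H_0=1\qquad\text{and}\qquad\int_\Om x\,dx=0 .
\end{equation}
We first reduce the problem to nearly spherical sets.

\begin{lem}\label{lem:near}
For every $\eta>0$ there is $\ve\in(0,1)$, depending only on $\eta$ and the data, such that if $\de\le\ve$, then $\Om$ has the form \eqref{eq:graph} with $|u|+|\na u|\le\eta$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $\Om_j$ with the same data, satisfying \eqref{eq:norm} and $\|H_j-1\|_{L^1(\Ga_j)}\to0$. They lie in a fixed ball. Hence we can choose a bounded number of cylinders as in Definition \ref{def:reg} which still cover $\Ga_j$ when shrunk by one half. Along a subsequence the centres and the coordinate frames converge, and the functions $g$ converge in $C^1$ by the Arzel\`a--Ascoli theorem. Thus $\Ga_j$ converges in $C^1$, as a single graph in each cylinder, to a closed embedded $C^{1,\al}$ hypersurface. The limit satisfies \eqref{eq:H} with $H\equiv1$. By (A), it is a finite union of disjoint unit spheres, oriented by their outer normals.

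For large $j$, the part of $\Ga_j$ near each sphere is therefore one $C^1$-small radial graph over that sphere, with $\Om_j$ on its inner side. Since $\Om_j$ is connected, it is enclosed by each of these graphs. But disjoint unit spheres bound disjoint closed balls. So there is only one sphere, and $\Om_j$ is the region enclosed by the graph over it. The centre of the sphere is the limit of the centres of mass of the $\Om_j$, that is, the origin. Hence $\Om_j$ satisfies the conclusion for large $j$, a contradiction.
\end{proof}

In the next two lemmas we assume that $\de\le\ve$, where $\ve$ corresponds to a number $\eta=\eta(N)\in(0,1)$ as small as their proofs require. We put $f:=|H-1|$, as a function on $\Sn$. The area elements of $\Ga$ and $\Sn$ are comparable, so $\|f\|_{L^r(\Sn)}\le C\de$.

The equation \eqref{eq:weak} will be used only through the following inequality.

\begin{lem}\label{lem:energy}
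If $T:\RR\to\RR$ is continuous, piecewise linear and nondecreasing, with $T(0)=0$, then
\begin{equation}\label{eq:energy}
\int T'(u)\,|\na u|^2\le N\int (f+|u|)\,|T(u)| .
\end{equation}
\end{lem}

\begin{proof}
Let $u^\pm:=\max\{\pm u,0\}$ and take $\phi=e^{nu^-}T(u)$ in \eqref{eq:weak}. On $\{u<0\}$, move the term that comes from differentiating $e^{nu^-}$ to the right-hand side, and use $W-|\na u|^2/W=1/W$. This gives
\[
\int \frac{e^{nu^+}}{W}\,T'(u)|\na u|^2
=n\int_{\{u>0\}}e^{nu}(He^u-W)\,T(u)+n\int_{\{u<0\}}\Big(He^u-\frac1W\Big)T(u).
\]
Since $W\ge1$ and $uT(u)\ge0$, replacing $W$ by $1$ can only increase the two terms on the right. Moreover $|He^u-1|\le e^\eta(f+|u|)$ and $W\le e^\eta$. We obtain \eqref{eq:energy} with the constant $ne^{(n+2)\eta}$, which is at most $n+1=N$ for small $\eta$.
\end{proof}

\begin{lem}\label{lem:mu}
Suppose that $m:=\max|u|>0$, and let $\mu(t):=\si(\{|u|>t\})$. Then:
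\begin{enumerate}[\upshape(i)]
\item $\mu(m/4)\le C\de/m$;
\item $\mu(m/2)\ge c\,m^{n/s}$;
\item for almost every $t\in(0,m)$ such that $\mu(t)\le\frac12$,
\[
1\le -C\mu'(t)\,\mu(t)^{\frac2n-1}\big(\de\,\mu(t)^{-\frac1r}+m\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $D:=\int|\na u|^2$ and $L:=\int u^2$, so that $D+L\le\eta^2$. The conditions \eqref{eq:norm} read
\[
\int\big(e^{Nu}-e^{nu}W\big)=0\qquad\text{and}\qquad\int e^{(N+1)u}\,x=0 .
\]
Expanding to first order, we find $|\int u|+|\int u\,x|\le C(N)(D+L)$. For small $\eta$, (B) then gives
\[
2NL\le D+\tfrac14(D+L).
\]
On the other hand, \eqref{eq:energy} with $T(u)=u$ gives $D\le NL+Cm\de$. Since $\frac54N+\frac14<2N$, it follows that $L\le Cm\de$. Now (i) is Chebyshev's inequality.

\smallskip
(ii) Choose $p\in\Ga$ with $\big|\log|p|\big|=m$. In the cylinder of Definition \ref{def:reg} at $p$, let $p(y)\in\Ga$ be the point with coordinates $(y,g(y))$, and set $F(y):=\log|p(y)|$. Then $|F|\le m=|F(0)|$ and $\|F\|_{C^{k,\al}(B_\ell)}\le C$. Let $P$ be the Taylor polynomial of $F$ of degree $k$ at $0$, and let $R:=\ell\,m^{1/s}\le\ell$. On $B_R$ we have
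\[
|F(y)-P(y)|\le C|y|^s\le Cm\,|y|/R ,
\]
and in particular $|P|\le Cm$. All norms on the polynomials of degree at most $k$ are equivalent, so by scaling $|\na P|\le Cm/R$ on $B_R$. Therefore $|F(y)-F(0)|\le Cm|y|/R$ on $B_R$, and $|F|>m/2$ on $B_{cR}$. The corresponding piece of $\Ga$ has area at least $cR^n$, and its radial projection lies in $\{|u|>m/2\}$. This proves (ii).

\smallskip
(iii) Let $\mu$ be differentiable at $t$, and let $0<h<m-t$. Set
\[
T(u):=\operatorname{sgn}(u)\min\{(|u|-t)^+,h\}\qquad\text{and}\qquad E:=\{t<|u|<t+h\}.
\]
By \eqref{eq:energy} and H\"older's inequality,
\begin{equation}\label{eq:holder}
\int_E|\na u|^2\le Nh\int_{\{|u|>t\}}(f+m)\le Ch\,\mu(t)\big(\de\,\mu(t)^{-\frac1r}+m\big).
\end{equation}
By (C) with $v=|T(u)|$, and the Cauchy--Schwarz inequality,
\[
h^2\mu(t+h)^{2-\frac2n}\le C\Big(\int_E|\na u|\Big)^2\le C\big(\mu(t)-\mu(t+h)\big)\int_E|\na u|^2 .
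\]
Insert \eqref{eq:holder}, divide by $h^2$ and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\de>\ve$, then \eqref{eq:main} holds for any $z\in\Om$, because its left-hand side is at most the diameter of $\Om$. So let $\de\le\ve$ and take $z=0\in\Om$. Since $\rho_e(0)-\rho_i(0)\le e^m-e^{-m}\le3m$, it suffices to estimate $m$.

Let $K\ge1$ be a large constant, depending only on the data. If $m\le K\de$ we are done, because $\de<1$ and so each profile in \eqref{eq:main} is at least $\de$. Suppose that $m>K\de$. By (i) of Lemma \ref{lem:mu}, $\mu(m/4)\le C/K\le\frac12$, so we may integrate (iii) over $(m/4,m/2)$. As $\mu$ is nonincreasing, $-\int_a^bG(\mu)\mu'\,dt\le\int_{\mu(b)}^{\mu(a)}G$ for every continuous $G\ge0$. Thus
\[
\frac m4\le C\de\int_{\mu(m/2)}^{1}\la^{\frac2n-\frac1r-1}\,d\la+Cm\,\mu(m/4)^{\frac2n}.
\]
We fix $K$ so large that the last term is at most $m/8$. Using (ii), we arrive at
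\begin{equation}\label{eq:key}
m\le C\de\int_{c\,m^{n/s}}^{1}\la^{\frac2n-\frac1r-1}\,d\la .
\end{equation}
In particular $\de>0$, and it only remains to evaluate the integral.
\begin{itemize}
\item If $r>\frac n2$, it is bounded, so $m\le C\de$.
\item If $r=\frac n2$, it is at most $C+\frac ns\log\frac1m\le C+\frac ns\log\frac1\de$, since $m>\de$.
\item If $r<\frac n2$, it is at most $Cm^{(2-n/r)/s}=Cm^{1-1/\tau}$, so $m\le C\de^\tau$.
\end{itemize}
These are the three cases of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $f^*$ be the decreasing rearrangement of $f$ on $(0,1)$, and $f^{**}(\la):=\frac1\la\int_0^\la f^*$. Since $r>1$, Hardy's inequality gives $\|f^{**}\|_{L^r(0,1)}\le\frac{r}{r-1}\|f\|_{L^r(\Sn)}\le C\de$. In \eqref{eq:holder}, bound the integral of $f$ by $\mu(t)f^{**}(\mu(t))$ instead of using H\"older's inequality. As $\frac2n=\frac1r$, \eqref{eq:key} becomes
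\[
m\le C\int_{c\,m^{n/s}}^{1}f^{**}(\la)\,\la^{\frac1r-1}\,d\la\le C\de\left(\int_{c\,m^{n/s}}^{1}\frac{d\la}{\la}\right)^{1-\frac1r}.
\]
Here $1-\frac1r=\frac{N-3}{N-1}$, and we conclude as before.
\end{proof}

\section{Optimality of the estimates}\label{sec:opt}

Ellipsoids show that the linear profile is sharp, and examples for the exponent $\tau$ are given in \cite[Section 4 and Appendix A]{GP}. We use a smooth variant of the latter, which covers all $k$, $\al$ and $1\le r<\frac n2$. For Theorem \ref{thm:log} we use a regularized logarithm, as is customary for limiting Sobolev inequalities; the power $1-\frac1r$ is the one in the Brezis--Wainger inequality \cite{BW}.

Fix $x_0\in\Sn$ and a function $\psi\in C^\infty_c(\RR^N)$ supported in $\{|x|<\frac12\}$, with $\psi(0)=1$. For small $t>0$, define $\Om_t$ by \eqref{eq:graph} with
\[
u_t(x):=
\begin{cases}
t^s\,\psi\big(\frac{x-x_0}{t}\big) & \text{if } r<\frac n2,\\[4pt]
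t^s\,\psi(x-x_0)\,\log\dfrac{1}{t^2+|x-x_0|^2} & \text{if } r=\frac n2>1.
\end{cases}
\]
In both cases $u_t\to0$ uniformly and $|\na^ju_t|\le Ct^{s-j}$ for $1\le j\le k+1$. Hence the $u_t$ are bounded in $C^{k,\al}$, and the $\Om_t$ have the same data.

We claim that $u_t(x_0)\le C(\rho_e(z)-\rho_i(z))$ for every $z\in\Om_t$. The boundary of $\Om_t$ contains the hemisphere $\{x\in\Sn:x\cdot x_0\le0\}$. If $z\ne0$, this hemisphere contains one of the points $\pm z/|z|$ and a point orthogonal to $z$. The values of $|x-z|^2$ at these two points differ by $2|z|$, so $|z|\le C(\rho_e(z)-\rho_i(z))$. Since also $\rho_e(z)-\rho_i(z)\ge e^{u_t(x_0)}-1-2|z|$, the claim follows.

From \eqref{eq:weak} we get $|H-1|\le C(|u_t|+|\na u_t|+|\na^2u_t|)$, and from $H_0=\int e^{nu_t}W\big/\int e^{Nu_t}$ we get $|H_0-1|\le C\|u_t\|_{W^{1,1}(\Sn)}$. Thus $\de\le C\|u_t\|_{W^{2,r}(\Sn)}$.

If $r<\frac n2$, then $u_t$ is supported in a cap of measure at most $Ct^n$, and so
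\[
\de\le Ct^{s-2+\frac nr}=Ct^{s/\tau},\qquad \rho_e(z)-\rho_i(z)\ge c\,t^s .
\]
If $r=\frac n2$, then $u_t$ and its first two derivatives are bounded by $Ct^s(t+|x-x_0|)^{-2}$, and so
\[
\de\le Ct^s\big(\log\tfrac1t\big)^{\frac1r},\qquad \rho_e(z)-\rho_i(z)\ge c\,t^s\log\tfrac1t .
\]
Letting $t\to0$, we see that the exponent $\tau$ in Theorem \ref{thm:main} cannot be increased, and that the power of the logarithm in Theorem \ref{thm:log} cannot be decreased.

\begin{thebibliography}{99}

\bibitem{Al} A. D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, \emph{$L^\infty$ estimate for some nonlinear elliptic partial differential equations and application to an existence result}, SIAM J. Math. Anal. 23 (1992), 326--333.

\bibitem{BW} H. Brezis, S. Wainger, \emph{A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations 5 (1980), 773--789.

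\bibitem{CM} G. Ciraolo, F. Maggi, \emph{On the shape of compact hypersurfaces with almost constant mean curvature}, arXiv:1503.06674.

\bibitem{CV} G. Ciraolo, L. Vezzoni, \emph{A sharp quantitative version of Alexandrov's theorem via the method of moving planes}, arXiv:1501.07845.

\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, \emph{Strong stability of convexity with respect to the perimeter}, arXiv:2307.01633.

\bibitem{FZ2} A. Figalli, Y. R.-Y. Zhang, \emph{Sharp stability of Alexandrov's theorem for $C^1$ domains in the small-excess regime}, arXiv:2606.13335.

\bibitem{Fu} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\RR^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GP} J. Gon\c{c}alves da Silva, G. Poggesi, \emph{Optimal quantitative stability estimates for Alexandrov's Soap Bubble Theorem via Gagliardo-Nirenberg-type interpolation inequalities}, arXiv:2510.20399.

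\bibitem{GP2} J. Gon\c{c}alves da Silva, G. Poggesi, \emph{Optimal quantitative stability for the anisotropic Alexandrov soap bubble theorem and Heintze-Karcher inequality}, arXiv:2610.39365.

\bibitem{He} E. Hebey, \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}, Courant Lecture Notes in Mathematics 5, 1999.

\bibitem{JN} V. Julin, J. Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, Anal. PDE 16 (2023), 679--710.

\bibitem{KM} B. Krummel, F. Maggi, \emph{Isoperimetry with upper mean curvature bounds and sharp stability estimates}, arXiv:1606.00490.

\bibitem{MP1} R. Magnanini, G. Poggesi, \emph{On the stability for Alexandrov's Soap Bubble theorem}, arXiv:1610.07036.

\bibitem{MP2} R. Magnanini, G. Poggesi, \emph{Interpolating estimates with applications to some quantitative symmetry results}, arXiv:2109.02876.

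\bibitem{Ma} V. G. Maz'ya, \emph{On weak solutions of the Dirichlet and Neumann problems}, Trans. Moscow Math. Soc. 20 (1969), 135--172.

\bibitem{Po} G. Poggesi, \emph{Bubbling and quantitative stability for Alexandrov's Soap Bubble Theorem with $L^1$-type deviations}, arXiv:2405.06376.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\end{thebibliography}

\end{document}
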